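\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{tablenv}[prop]{Table}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BN}{\widehat{B}}
\newcommand{\RS}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On consecutive irregular pairs and common divisors\\ of the Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ be an even positive integer and $B_n$ be the $n$-th Bernoulli number.
We show that no prime divides all numerators of the $L$ numbers
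$B_m/m$, $m=n,n+2,\ldots,n+2L-2$, as soon as $L\geq\sqrt{n/2}$.
The classical recurrences give this for $L\geq n/2$.
Thus, for every prime $p$, a run of consecutive irregular pairs beginning with
$(p,l)$ has fewer than $\sqrt{l/2}$ members. The proof rests on an explicit
linear relation between these $L$ numbers, which we derive from Hermite's
approximations of the exponential function. We give consequences for $p$-adic zeta
functions and cyclotomic class groups, and we show that every root of the Bernoulli
polynomial $B_k(X)$ modulo a prime $p>k+1$ has multiplicity less than $2\sqrt{k+1}$.
Finally, a zero estimate in characteristic $p$ yields a square-root bound for runs of
vanishing Bernoulli--Hurwitz numbers of an arbitrary elliptic curve.
\end{abstract}

\section{Introduction}

The Bernoulli polynomials $B_n(X)$ and the Bernoulli numbers $B_n=B_n(0)$ are given by
\begin{equation} \label{eq-gen}
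  \frac{e^{Xx}}{e^x-1}=\sum_{n=0}^\infty B_n(X)\,\frac{x^{n-1}}{n!},
  \qquad 0<|x|<2\pi .
\end{equation}
We write $\BN(n)=B_n/n$. For $n\geq2$ this number equals $-\zeta(1-n)$, and it is zero
when $n$ is odd. For a prime $p$ and a rational number $q$, the notation $p\mid q$
means that $\ord_p q\geq1$.

Two classical facts will be needed, see \cite[Chapter 15]{IR}. Let $n$ be even and positive.
The theorem of Clausen and von Staudt gives
\begin{equation} \label{eq-cvs}
  \ord_p\BN(n)<0 \quad\text{if}\quad p-1\mid n .
\end{equation}
If $p-1\nmid n$, then $\BN(n)$ is $p$-integral and satisfies the Kummer congruence
\begin{equation} \label{eq-kummer}
  \BN(n+p-1)\equiv\BN(n) \pmod p .
\end{equation}

\begin{defin}
An \textsl{irregular pair} $(p,l)$ consists of a prime $p$ and an even integer $l$ with
$2\leq l\leq p-3$ and $p\mid B_l$. The number of irregular pairs belonging to $p$ is
its \textsl{index of irregularity} $i(p)$. The odd prime $p$ is \textsl{regular} if $i(p)=0$.
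\end{defin}

By Kummer's criterion, $i(p)>0$ exactly when $p$ divides the class number of
$\QQ(\mu_p)$. Once an irregular pair $(p,l)$ is known, the powers of $p$ in the numbers
$\BN(n)$ with $n\equiv l \pmod{p-1}$ are governed by a $p$-adic zeta function; this was
worked out by Kellner \cite{Kellner}. That theory treats each class modulo $p-1$ separately.
It does not say where the irregular pairs lie, nor how the prime divisors of
neighbouring Bernoulli numbers are related.

One expects the residues of $B_2,\ldots,B_{p-3}$ modulo $p$ to behave as if they were random,
see Siegel \cite{Siegel} and the calculations in \cite{HHO}. Some recent results concern
the set of primes as a whole. Building on Matsusaka \cite{Matsusaka}, Bachmann \cite{Bachmann}
showed that $p\nmid B_{p-3}$ for infinitely many $p$, and this holds for more than a quarter of
all primes \cite{Ogarko}. Almost all primes have no irregular pair with $l$ below
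roughly $\sqrt p$, see \cite{Chen}. For the number of irregular primes see \cite{Lai}.

Little is known that holds for \textsl{every} prime. Estimates of the relative class number give
$i(p)\leq(\frac14+o(1))\,p$, see Carlitz \cite{Carlitz} and the refinement by Ullom \cite{Ullom}.
The classical recurrences prevent $p$ from dividing all $\BN(m)$ with $n\leq m<2n$, see
Remark \ref{rem-saal}. These results leave open, for instance, that a prime $p$ has
$\lfloor p/5\rfloor$ irregular pairs in a row.

We prove that there are always fewer than $\sqrt{p/2}$ in a row. More precisely, any
$\lceil\sqrt{n/2}\,\rceil$ consecutive numbers $\BN(n),\BN(n+2),\ldots$ have numerators with
greatest common divisor 1 (Theorem \ref{thm-main}). To our knowledge, no bound of size $o(n)$ has
appeared in the literature. Section \ref{sect-iwasawa} gives the consequences for cyclotomic
fields. Sections \ref{sect-poly} and \ref{sect-ell} contain the corresponding results for
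Bernoulli polynomials and for elliptic curves.

The main open problems of the subject are not settled here. We do not improve the bound for
$i(p)$ itself, and we prove neither the infinitude of regular primes nor the
$\Delta$-Conjecture of \cite{Kellner}.

\section{Preliminaries}

\begin{defin}
Let $p$ be a prime, $n$ be an even positive integer, and $L\geq1$. We call $(p,n,L)$ an
\textsl{irregular run of length $L$} if
\[
   p\mid\BN(n+2\nu) \quad\text{for}\quad \nu=0,\ldots,L-1 .
\]
No relation between the sizes of $p$ and $n$ is required.
\end{defin}

\begin{remark} \label{rem-saal}
Recurrences which involve only a part of the preceding Bernoulli numbers have a long history,
see Agoh and Dilcher \cite{AD1,AD2}. The one closest to our purpose is a special case of a
formula of Saalsch\"utz:
\begin{equation} \label{eq-saal}
  \sum_{j=0}^k\binom kj\BN(k+1+j)=(-1)^{k+1}\frac{k!^2}{2\,(2k+1)!} .
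\end{equation}
Dividing by the right side, we obtain an integral linear combination which equals 1.
For $k=n-1$ this shows that an irregular run $(p,n,L)$ has $L<n/2$. The lacunary recurrences of
Ramanujan and Lehmer \cite{Lehmer} have fewer terms, but their indices are spread over
the whole range below $n$.
\end{remark}

Our starting point is the following observation. The derivatives of $f(x)=1/(e^x-1)$ span the
same space as the positive powers of $f$. Therefore the coefficient of $x^w$ in a polynomial of
degree $K<w$ in $x$ and $f$ involves only the Bernoulli numbers with index $w+O(K)$.
On the other hand, such a polynomial has about $K^2$ coefficients. So we can hope to make it
vanish to order exactly $w$ with $K$ near $\sqrt w$. We also need control of the leading
coefficient modulo $p$, and this is supplied by a construction of Hermite \cite{Hermite}.

\begin{lemma}[Hermite] \label{lem-hermite}
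Let $d_0,\ldots,d_h$ be nonnegative integers with sum $M+1\geq1$. Define rational numbers
$\gamma_{a,i}$ by the partial fraction expansion
\begin{equation} \label{eq-gamma}
  \prod_{a=0}^h(s-a)^{-d_a}=\sum_{a=0}^h\sum_{i\geq0}\frac{\gamma_{a,i}}{(s-a)^{i+1}},
\end{equation}
so that $\gamma_{a,i}=0$ for $i\geq d_a$. These numbers are $p$-integral for all primes $p>h$, and
\[
   R(x):=\sum_{a,i}\gamma_{a,i}\,\frac{x^i}{i!}\,e^{ax}=\frac{x^M}{M!}+O(x^{M+1}) .
\]
\end{lemma}

\begin{proof}
The numbers $\gamma_{a,i}$ with $i<d_a$ are Taylor coefficients of
$\prod_{b\neq a}(s-b)^{-d_b}$ at $s=a$. Their denominators divide products of differences
$a-b$, where $0<|a-b|\leq h$. Next, $R(x)$ is the sum of the residues of
$e^{sx}\prod_a(s-a)^{-d_a}$. We compute this sum on a large circle, on which the product has a
convergent expansion $s^{-M-1}+O(s^{-M-2})$. A term $s^{-k-1}$ contributes $x^k/k!$.
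\end{proof}

To obtain a better constant we use $f(x)$ and $f(2x)$ together.

\begin{defin} \label{def-q}
Let $J\geq1$ and $0\leq a\leq2J$. Define $q_{a,j}$ and $\varepsilon_a(m)$ by
\[
   q_a(t)=\binom{(t+a)/2-1}{J-1}=\sum_{j=0}^{J-1}q_{a,j}\,t^j, \qquad
   \varepsilon_a(m)=\begin{cases}2^{m-1},& a\text{ even},\\ 1-2^{m-1},& a\text{ odd}.\end{cases}
\]
Put $F_a(x)=f(2x)$ for even $a$ and $F_a(x)=f(x)-f(2x)$ for odd $a$.
\end{defin}

We denote the coefficient of $x^k$ in a Laurent series $G$ by $[x^k]\,G$.

\begin{lemma} \label{lem-deriv}
Let $J\geq1$ and $0\leq a\leq2J$. Then
\begin{equation} \label{eq-deriv}
   \frac{e^{ax}}{(e^{2x}-1)^J}=\delta_a+\sum_{j=0}^{J-1}(-1)^jq_{a,j}\,F_a^{(j)}(x),
\end{equation}
where $\delta_{2J}=1$ and $\delta_a=0$ otherwise. Moreover, for $j,k\geq0$,
\begin{equation} \label{eq-coeff}
   [x^k]\,F_a^{(j)}=\frac{\varepsilon_a(m)\,\BN(m)}{k!} \quad\text{with}\quad m=k+j+1 .
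\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq-deriv} for real $x>0$. Then $F_a(x)=\sum e^{-tx}$, where $t$ runs
through the positive integers with $t\equiv a\pmod 2$. The binomial series gives
\[
   \frac{e^{ax}}{(e^{2x}-1)^J}=\sum_{r\geq0}\binom{r+J-1}{J-1}e^{-(2r+2J-a)x}
   =\sum_{\substack{t\geq2J-a\\ t\equiv a\ (2)}}q_a(t)\,e^{-tx} .
\]
If $1\leq t<2J-a$ and $t\equiv a\pmod2$, then $(t+a)/2-1$ is one of $0,\ldots,J-2$, and so $q_a(t)=0$.
The value $t=0$ occurs only for $a=2J$ and then contributes 1. This proves \eqref{eq-deriv}.
By \eqref{eq-gen} we have $F_a(x)=\sum_m\varepsilon_a(m)B_m\,x^{m-1}/m!$, which gives \eqref{eq-coeff}.
\end{proof}

\section{Main results}

\begin{theorem} \label{thm-main}
Let $n$ be an even positive integer and $L$ be a positive integer with
\begin{equation} \label{eq-range}
   n\leq2L^2+3L+3 .
\end{equation}
Then the numerators of $\BN(n),\BN(n+2),\ldots,\BN(n+2L-2)$ have greatest common divisor~$1$.
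In particular, every irregular run $(p,n,L)$ satisfies
\[
   L<\sqrt{n/2} .
\]
\end{theorem}

\begin{theorem} \label{thm-rec}
Let $n\geq4$ be even and let $L\geq1$ satisfy \eqref{eq-range}. Put
\[
   J=L+1,\qquad w=n+L-2,\qquad M=w+J=n+2L-1 .
\]
Choose integers $d_0,\ldots,d_{2J}$ between $0$ and $J$ with sum $M+1$, and define
$\gamma_{a,i}$ by \eqref{eq-gamma}. Then
\begin{equation} \label{eq-rec}
   \sum_{\nu=0}^{L-1}c_\nu\,\BN(n+2\nu)=1,
\end{equation}
where
\begin{equation} \label{eq-c}
   c_\nu=2^J\sum_{a=0}^{2J}\varepsilon_a(n+2\nu)
   \sum_{\substack{0\leq i,j\leq L\\ j-i=2\nu-L+1}}(-1)^j\,\frac{M!}{i!\,(w-i)!}\,\gamma_{a,i}\,q_{a,j} .
\end{equation}
The numbers $c_\nu$ are $p$-integral for every prime $p>2L+1$.
\end{theorem}

Relation \eqref{eq-rec} has about $\sqrt{n/2}$ terms where \eqref{eq-saal} has $n/2$ nonzero
terms. No Bernoulli number enters its coefficients. Two examples are given in the appendix.

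Runs of length two do occur. The tables in \cite{Kellner} contain the irregular pairs
\[
   (491,336),\ (491,338) \qquad\text{and}\qquad (587,90),\ (587,92).
\]
In Siegel's model a prime $p$ has a run of length three with probability about $1/(2p^2)$.
This heuristic suggests that the lengths of all runs are bounded, so
Theorem \ref{thm-main} is presumably still far from the truth.

\begin{proof}[Proof of Theorem \ref{thm-rec}]
The integers $d_a$ exist, since \eqref{eq-range} is equivalent to
\[
   M+1=n+2L\leq(2L+3)(L+1)=(2J+1)J .
\]
Let $R(x)$ be the function of Lemma \ref{lem-hermite} with $h=2J$. Since $M-J=w$, we have
\begin{equation} \label{eq-lead}
   \frac{R(x)}{(e^{2x}-1)^J}=\frac{x^w}{2^JM!}+O(x^{w+1}) .
\end{equation}
By \eqref{eq-deriv} the left side equals
\[
   \sum_{a=0}^{2J}\sum_{i=0}^{L}\gamma_{a,i}\,\frac{x^i}{i!}
   \Bigl(\delta_a+\sum_{j=0}^L(-1)^jq_{a,j}\,F_a^{(j)}(x)\Bigr) .
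\]
We compare the coefficients of $x^w$. As $w-i\geq n-2>0$, the constants $\delta_a$ do not
contribute, and \eqref{eq-coeff} applies with $k=w-i$. We obtain
\[
   \sum_{a=0}^{2J}\sum_{i,j=0}^L\frac{(-1)^j\gamma_{a,i}\,q_{a,j}}{i!\,(w-i)!}\,
   \varepsilon_a(m)\,\BN(m)=\frac1{2^JM!}, \qquad m=n+L-1+j-i .
\]
Here $3\leq n-1\leq m\leq n+2L-1$. Hence the terms with odd $m$ vanish, and the remaining
indices are $m=n+2\nu$ with $0\leq\nu<L$. Multiplication by $2^JM!$ yields \eqref{eq-rec}
and \eqref{eq-c}.

Finally, let $p>2L+1$ be a prime. Then $p$ is odd and $p>2L+2=2J$. The numbers $\gamma_{a,i}$ are
$p$-integral by Lemma \ref{lem-hermite}, the denominators of the $q_{a,j}$ divide $2^LL!$, and
$M!/(i!\,(w-i)!)$ is an integer because $M\geq w$. Thus $c_\nu$ is $p$-integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume that $(p,n,L)$ is an irregular run satisfying \eqref{eq-range}. Since $\BN(2)=1/12$, we
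have $n\geq4$. If $p\leq2L+1$, then one of the $L$ consecutive even numbers $n+2\nu$ is a
multiple of $p-1$, contrary to \eqref{eq-cvs}. If $p>2L+1$, then $p$ divides the left side of
\eqref{eq-rec}, which is impossible. Hence every irregular run has $n>2L^2+3L+3>2L^2$.
\end{proof}

\section{Connections with Iwasawa theory} \label{sect-iwasawa}

Let $p\geq5$ be a prime and $l$ be even with $2\leq l\leq p-3$. As in \cite{Kellner}, let
$\zeta_{p,l}:\ZZ_p\to\ZZ_p$ be the $p$-adic zeta function of Kubota and Leopoldt. It is the
continuous function with
\[
   \zeta_{p,l}(s)=-(1-p^{m-1})\,\BN(m),\qquad m=l+(p-1)s,
\]
for all integers $s\geq0$. Let $A_r$ be the $p$-Sylow subgroup of the class group of
$\QQ(\mu_{p^{r+1}})$. We write $A_r^{(i)}$ for its $\omega^i$-eigenspace, where $\omega$ is
the Teichm\"uller character. The conjecture of Kummer--Vandiver asserts that
$A_0^{(i)}=0$ for all even $i$.

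\begin{corl}
Let $n\geq2$ be even, $L\geq\sqrt{n/2}$, and $p$ be a prime with $n+2L-2\leq p-3$.
Then there is an index $l\in\{n,n+2,\ldots,n+2L-2\}$ such that
\begin{enumerate}
\item $|\zeta_{p,l}(s)|_p=1$ for all $s\in\ZZ_p$,
\item $A_r^{(p-l)}=0$ and $A_r^{(l)}=0$ for all $r\geq0$.
\end{enumerate}
\end{corl}

\begin{proof}
Theorem \ref{thm-main} provides an index $l$ with $p\nmid B_l$. Part (1) follows from
\eqref{eq-kummer} and continuity. Herbrand's theorem \cite[Thm.~6.17]{Wash} states that
$A_0^{(p-l)}\neq0$ implies $p\mid B_l$. The reflection theorem \cite[Thm.~10.9]{Wash} states that
the $p$-rank of $A_0^{(l)}$ is at most that of $A_0^{(p-l)}$. This proves (2) for $r=0$.
The finitely generated $\ZZ_p[[T]]$-module $\mathcal X=\varprojlim A_r$ satisfies
$A_r\cong\mathcal X/((1+T)^{p^r}-1)\mathcal X$, see \cite[Prop.~13.22]{Wash}. By Nakayama's
lemma an eigenspace of $\mathcal X$ vanishes if that of $A_0$ does. This proves (2) for all $r$.
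\end{proof}

Thus, for every prime $p$, the conjecture of Kummer--Vandiver holds for at least one among
any $\lceil\sqrt{p/2}\,\rceil$ consecutive even eigenspaces with indices in $[2,p-3]$.

\section{An extension to Bernoulli polynomials} \label{sect-poly}

The method also applies to the generating function \eqref{eq-gen} with variable $X$.

\begin{prop} \label{prop-poly}
Let $n,J,d$ be positive integers and put $k=n+J+d-2$. If $k+1\leq Jd$, then there are
polynomials $C_m\in\QQ[X]$, with $p$-integral coefficients for all primes $p\geq J$, such that
\begin{equation} \label{eq-poly}
   \sum_{m=n}^kC_m(X)\,\frac{B_m(X)}{m}=1 .
\end{equation}
\end{prop}

\begin{proof}
Choose $d_0,\ldots,d_{J-1}$ between $0$ and $d$ with sum $k+1$. Let $\gamma_{a,i}$ and $R$ be as in
Lemma \ref{lem-hermite}, and write $D=d/dx$. For $0\leq a<J$ and $x>0$ we find as in
Lemma \ref{lem-deriv} that
\[
   \frac{e^{(X+a)x}}{(e^x-1)^J}=\sum_{t\geq1}\binom{t+a-1}{J-1}e^{(X-t)x}
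   =\binom{X-D+a-1}{J-1}\frac{e^{Xx}}{e^x-1} .
\]
Therefore the differential operator
\begin{equation} \label{eq-op}
   \mathcal P=\sum_{a,i}\gamma_{a,i}\,\frac{x^i}{i!}\binom{X-D+a-1}{J-1}
\end{equation}
satisfies, with $w=k-J=n+d-2$,
\[
   \mathcal P\,\frac{e^{Xx}}{e^x-1}=\frac{e^{Xx}R(x)}{(e^x-1)^J}=\frac{x^w}{k!}+O(x^{w+1}) .
\]
The operator $\mathcal P$ is a combination of the operators $x^iD^j/i!$ with $i<d$ and $j<J$.
Its coefficients are polynomials in $X$ which are $p$-integral for $p\geq J$.
For any series $G=b_0/x+\sum_{m\geq1}b_m\,x^{m-1}/(m-1)!$ we have, since $w-i\geq0$,
\[
   k!\,[x^w]\,\frac{x^i}{i!}D^jG=\frac{k!}{i!\,(w-i)!}\;b_{w+1-i+j} .
\]
The factor on the right is an integer and $n\leq w+1-i+j\leq k$. Hence
\begin{equation} \label{eq-functional}
   k!\,[x^w]\,\mathcal PG=\sum_{m=n}^kC_m(X)\,b_m
\end{equation}
with polynomials $C_m$ of the required kind which do not depend on $G$. Now take for $G$ the series
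\eqref{eq-gen}.
\end{proof}

\begin{theorem}
Let $k\geq1$ and $p>k+1$ be a prime. Every root of $B_k(X)$ in $\overline{\FF}_p$ has
multiplicity less than $2\sqrt{k+1}-1$.
\end{theorem}

\begin{proof}
The polynomials $B_m(X)/m$ with $1\leq m\leq k$ are $p$-integral. Let $\alpha$ be a root of
multiplicity $e\geq1$ and put $n=k-e+1\geq1$. Since $B_m'=mB_{m-1}$, we have $B_m(\alpha)=0$ for
$n\leq m\leq k$. Take $J=\lfloor(e+1)/2\rfloor$ and $d=e+1-J$. Then $k=n+J+d-2$, $J<p$, and
$Jd=\lfloor(e+1)^2/4\rfloor$. If $(e+1)^2\geq4(k+1)$, then Proposition \ref{prop-poly} applies,
and \eqref{eq-poly} gives $0=1$ at $X=\alpha$.
\end{proof}

The residue $0$ in Theorem \ref{thm-main} can be replaced by any other residue, at the cost of
a slightly larger constant.

\begin{theorem}
Let $n\geq4$ be even and $L$ be a positive integer with $n\leq L^2-3L$. There is no prime $p$ for
which the numbers $\BN(n),\BN(n+2),\ldots,\BN(n+2L-2)$ are $p$-integral and all congruent modulo $p$.
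\end{theorem}

\begin{proof}
Assume that they are all congruent to $c$. By \eqref{eq-cvs} we have $p>2L+1$.
We use the proof of Proposition \ref{prop-poly} with $n-1$ in place of $n$ and with $X=0$, $J=L+2$,
$d=L$. Then $k+1=n+2L\leq(J-3)d$, so we can choose $d_a=0$ unless $2\leq a\leq J-2$.
For these values of $a$ the polynomial $\binom{-t+a-1}{J-1}$ vanishes at $t=\pm1$.
Hence the operator \eqref{eq-op} annihilates $\sinh x$, and \eqref{eq-functional} gives
$\sum C_m(0)=0$, the sum being taken over the even indices $m$. The terms of \eqref{eq-poly}
with odd $m$ vanish at $X=0$. It follows that $1\equiv c\sum C_m(0)=0\pmod p$, a contradiction.
\end{proof}

\section{The elliptic case} \label{sect-ell}

Let $\wp$ be the Weierstrass function, so that $\wp'^2=4\wp^3-g_2\wp-g_3$, and write
\[
   \wp(x)=\frac1{x^2}+\sum_{m\geq4,\ 2\mid m}e_m\,x^{m-2} .
\]
Here $e_m/(m-1)$ is the Eisenstein series of weight $m$, and the numbers $m\,(m-2)!\,e_m$ are the
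\textsl{Bernoulli--Hurwitz numbers}, see Katz \cite{Katz}. One has
\[
   e_4=\frac{g_2}{20},\qquad e_6=\frac{g_3}{28},\qquad
   e_m=\frac6{(m+1)(m-6)}\sum_{\substack{4\leq i\leq m-4\\ 2\mid i}}e_i\,e_{m-i}\quad(m\geq8).
\]
For $m\leq p-3$ the polynomial $e_m\in\QQ[g_2,g_3]$ is therefore $p$-integral, and it can be
evaluated in any field of characteristic $p$. The values $(g_2,g_3)=(4,0)$ lead to the Hurwitz
numbers of the lemniscate. The nodal cubic with $(g_2,g_3)=(\frac1{12},-\frac1{216})$ gives
$e_m=-\BN(m)/(m-2)!$.

\begin{theorem} \label{thm-ell}
Let $n\geq4$ be even, $L=\lfloor4\sqrt{n-2}\rfloor$, and $p$ be a prime with $n+2L-2\leq p-3$.
Let $F$ be a field of characteristic $p$ and $g_2,g_3\in F$, not both zero. Then
\[
   e_n,\ e_{n+2},\ \ldots,\ e_{n+2L-2}
\]
do not all vanish at $(g_2,g_3)$.
\end{theorem}

In other words, these Eisenstein series have no common zero modulo $p$, whether ordinary,
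supersingular, or at the cusp. We have no explicit substitute for Lemma \ref{lem-hermite} here.
Instead we bound the order of vanishing of auxiliary polynomials, and then reach a prescribed
order by multiplying several of them. Bounding the order by differentiation and elimination is
a familiar device in transcendence theory, see Brownawell and Masser \cite{BM}. For truncated
series in characteristic $p$ compare Heath-Brown's use of Stepanov's method \cite{HB}.

For the rest of this section let $p\geq11$, let $F$ be algebraically closed of characteristic $p$,
and fix $(g_2,g_3)\neq(0,0)$ in $F^2$. Put $\rho=(p-1)/2$ and
\[
   u(y)=1+\sum_{\substack{4\leq m\leq p-3\\ 2\mid m}}e_m\,y^{m/2},\qquad
   H(Y,U)=4U^3-g_2Y^2U-g_3Y^3 .
\]
Over $\QQ[g_2,g_3]$ we have $x^2\wp(x)=u(x^2)+O(x^{p-1})$. The differential equation of
$\wp$ thus gives
\begin{equation} \label{eq-ode}
   4\,(yu'-u)^2\equiv H(y,u)\pmod{y^\rho} .
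\end{equation}
Both sides are $p$-integral, so this congruence also holds in $F[y]$.
From now on we regard $u$ as an element of $F[y]$.

\begin{lemma} \label{lem-zero}
Let $P\in F[Y,U]$ be nonzero of total degree at most $k$, where $k(2k+1)<\rho$. Then
\[
   \ord_yP(y,u(y))\leq k(2k+1) .
\]
\end{lemma}

\begin{proof}
The function $k(2k+1)$ is increasing and superadditive. So we may assume that $P$ is irreducible of degree
$k\geq1$ and that $P(0,1)=0$. If the partial derivative $P_U$ is zero, then $P\in F[Y]$ because
$k<p$. In that case $P$ is a constant multiple of $Y$ and the order is 1. Now let $P_U\neq0$ and put
\[
   Q=4\,(YP_Y+UP_U)^2-HP_U^2 ,
\]
a polynomial of degree at most $2k+1$. Let $v$ be the minimum of $\rho$ and $\ord_yP(y,u)$. Then
\[
   y\frac d{dy}P(y,u)=(yP_Y+uP_U)+(yu'-u)P_U\equiv0\pmod{y^v},
\]
and \eqref{eq-ode} shows that $Q(y,u)\equiv0\pmod{y^v}$. Hence $F[Y,U]/(P,Q)$ maps onto
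$F[y]/(y^v)$. If $P\nmid Q$, then B\'ezout's theorem gives $v\leq k(2k+1)<\rho$, which is the assertion.

It remains to exclude that $P\mid Q$. Suppose that it does, and consider the function field of
the curve $P=0$. There $P_U\neq0$, the function $Y$ is nonconstant, and $P_Y\,dY+P_U\,dU=0$.
The equation $Q=0$ becomes
\[
   4\,(Y\,dU-U\,dY)^2=H\,(dY)^2 .
\]
The function $V=U/Y$ is nonconstant, since the point $(0,1)$ lies on the curve but on no line
$U=cY$. We obtain an equality of quadratic differentials
\begin{equation} \label{eq-quad}
   \frac{(dY)^2}{4Y}=\frac{(dV)^2}{4V^3-g_2V-g_3} .
\end{equation}
Choose a place at which $Y$ has a pole, say of order $r$. Since $1\leq r\leq k<p$, the differential
$dY$ has a pole of exact order $r+1$. So the left side of \eqref{eq-quad} has order $-r-2\leq-3$.

The cubic on the right has no triple root, because $(g_2,g_3)\neq(0,0)$ and $p>3$. If $V$ takes a finite
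value with multiplicity $s$ at the chosen place, then the right side has order at least
$2(s-1)-2s=-2$. If $V$ has a pole of order $s$, then it has order at least $-2(s+1)+3s\geq-1$.
Both cases give a contradiction.
\end{proof}

\begin{defin}
For $k\geq0$ let $\RS_k\subset F[y,y^{-1}]$ be the space spanned by the elements
$y^{-i-j}u^j$ with $i,j\geq0$ and $i+j\leq k$. Equivalently,
\[
   \RS_k=\{\,y^{-k}P(y,u):\ P\in F[Y,U],\ \deg P\leq k\,\} .
\]
These spaces increase with $k$ and satisfy $\RS_k\RS_{k'}\subset\RS_{k+k'}$.
\end{defin}

\begin{prop} \label{prop-exact}
Let $v\geq0$ be an integer with $v+\sqrt v<\rho$. Then there is an integer $k\leq4\sqrt{2v}$ such
that $\RS_k$ contains an element of exact order $v$ at $y=0$.
\end{prop}

\begin{proof}
We use induction on $v$. For $v=0$ take $1\in\RS_0$. For $v=1$ take $(u-1)/y\in\RS_1$ if $g_2\neq0$,
and $(u-1)/y^2\in\RS_2$ otherwise.

Let $v\geq2$ and $k_1=\lfloor\sqrt{v/2}\rfloor\geq1$. Then $k_1(2k_1+1)\leq v+\sqrt v<\rho$.
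The polynomials of degree at most $k_1$ form a space of dimension $k_1(k_1+3)/2+1$. So one of them,
$P\neq0$, satisfies $\ord_yP(y,u)\geq k_1(k_1+3)/2$. By Lemma \ref{lem-zero} the order $v_1$ of
$y^{-k_1}P(y,u)\in\RS_{k_1}$ satisfies
\[
   1\leq\frac{k_1(k_1+1)}2\leq v_1\leq2k_1^2\leq v .
\]
By induction there is an element of exact order $v-v_1$ in some $\RS_{k_2}$ with
$k_2\leq4\sqrt{2(v-v_1)}$. The product of the two elements has exact order $v$ and lies in
$\RS_{k_1+k_2}$. Since $\sqrt v<\sqrt2\,(k_1+1)$, we have
\[
   4\sqrt{2v}-4\sqrt{2(v-v_1)}\geq\frac{2\sqrt2\,v_1}{\sqrt v}
   \geq\frac{\sqrt2\,k_1(k_1+1)}{\sqrt v}>k_1 .
\]
Thus $k_1+k_2\leq4\sqrt{2v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ell}]
We may assume that $F$ is algebraically closed. Since $L\geq5$, we have $p>11$.
Put $v=(n-2)/2\geq1$. Then $v+\sqrt v\leq v+L<\rho$. By Proposition \ref{prop-exact} the functional
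$[y^v]$ does not vanish on $\RS_L$. Hence there are $i,j\geq0$ with $i+j\leq L$ and
\[
   [y^{v+i+j}]\,u^j\neq0 .
\]
Clearly $j\geq1$. As $v+i+j<\rho$, this coefficient is the value at $(g_2,g_3)$ of the
$p$-integral polynomial $[x^{n-2+2i}]\,\wp^j$. From
\[
   (\wp^r)''=2r(2r+1)\,\wp^{r+1}-r(r-\tfrac12)\,g_2\,\wp^{r-1}-r(r-1)\,g_3\,\wp^{r-2}
\]
it follows by induction that $\wp^j$ is a linear combination of $1,\wp,\wp'',\ldots,\wp^{(2j-2)}$.
The coefficients are polynomials in $g_2,g_3$, and they are $p$-integral since $2j\leq2L<p$.
The constant does not contribute to $x^{n-2+2i}$, and $[x^{n-2+2i}]\,\wp^{(2s)}$ is an integer
multiple of $e_{n+2i+2s}$. Therefore $e_{n+2(i+s)}\neq0$ in $F$ for some $s$ with $0\leq s<j$.
Since $0\leq i+s\leq L-1$, the theorem follows.
\end{proof}

\appendix
\section{Calculations}

The following examples illustrate Theorem \ref{thm-rec}. They are not used in the proofs.

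\begin{tablenv}
Case $n=8$, $L=1$, $J=2$, $w=7$, $M=9$, and $d_0=\ldots=d_4=2$.
\[
\begin{array}{c|ccccc}
 a & 0&1&2&3&4\\ \hline
 576\,\gamma_{a,0} & 25/6 & 80/3 & 0 & -80/3 & -25/6\\
 576\,\gamma_{a,1} & 1&16&36&16&1
\end{array}
\]
Here $q_a(t)=(t+a-2)/2$. Formula \eqref{eq-c} gives $c_0=-240$, in agreement with $\BN(8)=-1/240$.
\end{tablenv}

\begin{tablenv}
Case $n=16$, $L=2$, $J=3$, $w=16$, $M=19$, and $(d_a)=(3,3,3,2,3,3,3)$.
One has $\gamma_{6-a,i}=(-1)^{i+1}\gamma_{a,i}$.
\[
\begin{array}{c|cccc}
 a & 3&4&5&6\\ \hline
 720^3\,\gamma_{a,0} & 0 & 102375/8 & -99162/25 & 16079/200\\
 720^3\,\gamma_{a,1} & -8000 & -10125/4 & 7236/5 & -421/20\\
 720^3\,\gamma_{a,2} & 0 & 3375 & -432 & 3
\end{array}
\]
Here $q_a(t)=(t+a-2)(t+a-4)/8$, and \eqref{eq-c} gives
\[
   c_0=-\frac{323\cdot109574599}{30000},\qquad c_1=-\frac{323\cdot212052603}{400000} .
\]
With $\BN(16)=-3617/8160$ and $\BN(18)=43867/14364$, relation \eqref{eq-rec} reads
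\[
   19\cdot109574599\cdot3617-17\cdot10097743\cdot43867=14400000=2^9\cdot3^2\cdot5^5 .
\]
\end{tablenv}

\end{document}
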